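\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent\textit{Proof}:~}{\hfill$\square$\vskip 2mm}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\jj{\mathfrak j}
\def\kk{\mathfrak k}
\def\lie{\mathfrak l}
\def\eps{\varepsilon}
\def\ad{\mathrm{ad}\,}
\def\aut#1{\mathrm{Aut}(#1)}
\def\der#1{\mathrm{Der}(#1)}
\def\pair#1#2{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Simple Moufang Loop Schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. If $p$ is
odd, a simple Moufang loop scheme over $k$ is a group scheme, a finite Paige
loop, or the Frobenius kernel of the loop of octonions of norm one. If $p=2$,
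groups and octonions are no longer the only sources: every finite-dimensional
simple Filippov algebra is the tangent algebra of a unique simple Moufang loop
scheme, which has the same automorphism group. This gives infinite families of
simple Moufang loop schemes that cannot be represented in any alternative
algebra. The proofs rest on the action of Bol reflections on the Lie algebra of
the autotopism group.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Loops and group schemes are seldom studied together, so we begin by
recalling what is needed from both subjects. Details can be found in
\cite{Bruck}, \cite{HallNagy} and \cite{DG}.

A \emph{loop} is a set with a multiplication and a neutral element $1$ in which
the translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijective. It is
\emph{Moufang} if $(xy)(zx)=(x(yz))x$ holds identically. Any two elements then
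generate a group. The units of an alternative algebra form a Moufang loop. The
elements of norm one in a split octonion algebra, taken modulo $\pm1$, form a
nonassociative simple Moufang loop, called a \emph{Paige loop} \cite{Paige}.
Nagy and Vojt\v{e}chovsk\'y \cite{NV} determined its automorphism group over
perfect fields.

The central question about simple Moufang loops is whether all of them come
from groups and octonions. Building on work of Doro \cite{Doro}, Liebeck
\cite{Liebeck} proved that a finite simple Moufang loop is a group or a Paige
loop, and Hall \cite{Hall} extended this to locally finite loops. The answer is
the same for Malcev algebras, the classical tangent objects of Moufang loops,
in characteristic different from $2$ and $3$. This is due to Kuzmin
\cite{Kuzmin} in finite dimension and to Filippov \cite{FilMalcev} in general;
see also Grishkov \cite{Grishkov}. We answer the question for loop schemes in
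positive characteristic.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A
\emph{Moufang loop scheme} is an affine $k$-scheme $M$ of finite type with a
Moufang loop structure on $M(R)$, natural in the commutative $k$-algebra $R$. A
closed subloop $N$ is \emph{normal} if $N(R)$ is normal in $M(R)$ for all $R$,
and $M\ne1$ is \emph{simple} if $1$ and $M$ are its only closed normal
subloops. The \emph{order} of $M$ is $|M|=\dim k[M]$. Loop schemes of finite
order correspond, by duality, to finite-dimensional Moufang--Hopf algebras in
the sense of \cite{BMP}. The kernel of the Frobenius morphism is a closed normal
subloop of finite order, and $M$ has \emph{height one} if it equals this
kernel.

We show in Theorem \ref{Th:Odd} that for odd $p$ exactly one nonassociative
scheme has to be added to Liebeck's list, and that it comes from the octonions.
For $p>3$ this is what Kuzmin's theorem leads one to expect. For $p=3$ Malcev
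algebras cannot decide the matter, since the octonions of trace zero then form
a Lie algebra. Our proof covers all odd $p$ at once.

For $p=2$ the answer is negative (Theorem \ref{Th:Two}). Here is one family of
new examples. Let $n\ge2$, let $q(x)=x_1x_2+\cdots+x_{2n-1}x_{2n}$, and let
$\omega(x,y)=q(x+y)-q(x)-q(y)$. Then the vectors $x\in R^{2n}$ with
$x_1^2=\cdots=x_{2n}^2=0$ form a simple Moufang loop scheme under
\begin{equation}\label{Eq:Formula}
 x\circ y=\bigl(1+q(y)+\omega(x,y)q(y)\bigr)x
          +\bigl(1+\omega(x,y)+q(x)q(y)\bigr)y.
\end{equation}
Simplicity refers to the scheme and not to the individual loops $M(R)$. The
classification of abstract infinite simple Moufang loops is not settled here.

We use two standard facts about group schemes \cite{DG}. First, taking Lie
algebras is an equivalence between group schemes $G$ of height one and
finite-dimensional restricted Lie algebras $\g$. Normal subgroups correspond to
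restricted ideals, $G$-modules to restricted $\g$-modules, and
$|G|=p^{\dim\g}$. Second, the orbit of a $k$-point $x$ under a finite group
scheme $G$ is a closed subscheme of order $|G|/|G_x|$, and the map from $G$ to
the orbit is faithfully flat.

We also need some geometry. The \emph{$3$-net} of a Moufang loop $Q$ has three
classes of lines $\ell_i(x)$, where $x\in Q$ and $i\in\{1,2,3\}$ is read modulo
$3$. Its points are the triples $(\ell_1(x),\ell_2(y),\ell_3(z))$ with
$(xy)z=1$. The \emph{Bol reflection} $\sigma_i(x)$ is the unique collineation
that fixes all points of $\ell_i(x)$ and interchanges the other two classes.
Explicitly,
\[
 \ell_i(w)\mapsto\ell_i(xw^{-1}x),\quad
 \ell_{i+1}(y)\mapsto\ell_{i+2}((xy)^{-1}),\quad
 \ell_{i+2}(z)\mapsto\ell_{i+1}((zx)^{-1}).
\]
The reflections in the three lines through a point are the involutions of a
group isomorphic to $S_3$. Put $\sigma_i=\sigma_i(1)$ and
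$S=\langle\sigma_1,\sigma_2\rangle$. Maps act on the left. There is an element
$\rho\in S$ of order $3$ such that
\begin{equation}\label{Eq:Recover}
 \rho\,\ell_i(x)=\ell_{i+1}(x),\qquad\mbox{and we have}\qquad
 \ell_3(xy)=\sigma_3\sigma_1(x)\,\ell_2(y).
\end{equation}
Conversely, by a theorem of Bol, a $3$-net in which every line is the axis of
such a reflection is the net of a Moufang loop, with any prescribed point as
$(\ell_1(1),\ell_2(1),\ell_3(1))$; see \cite{HallNagy}. The loop is recovered
from (\ref{Eq:Recover}).

An \emph{autotopism} is a collineation preserving each class. The autotopism
$t_i(x)=\sigma_i\sigma_i(x)$ acts on the classes $i$, $i+1$, $i+2$ as
$w\mapsto x^{-1}wx^{-1}$, $L_x$, $R_x$, respectively. Thus $t_i$ is injective,
$t_1(x)t_2(x)t_3(x)=1$, and $t_{i-1}(x)$ maps $\ell_i(1)$ to $\ell_i(x)$. For
every autotopism $g$,
\begin{equation}\label{Eq:Basic}
 \sigma_ig\sigma_ig^{-1}=t_i(x),\qquad\mbox{where }g\,\ell_i(1)=\ell_i(x).
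\end{equation}

Linearizing the action of $S$ leads to Lie algebras with triality
\cite{Mikheev}, \cite{Grishkov}. In characteristic $3$ this loses too much
information. We therefore linearize at infinitesimal points of the net as well.
The identities so obtained yield a classification when $2$ is invertible. In
characteristic $2$, on the other hand, a linear condition on the action of $S$
is already enough to construct a loop.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Tangent Algebra}

\noindent In this section $p$ is arbitrary, $M$ is a Moufang loop scheme of
height one, and $\m$ is its tangent space at $1$. The letters $\eps$, $\eps_j$,
$\eta$, $\zeta$ denote independent commuting variables of square zero. We write
$\eps a$ for the point of $M(k[\eps])$ given by $a\in\m$, and $1+\eps v$ for
the point of a group scheme given by an element $v$ of its Lie algebra.

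The triples of automorphisms of the scheme $M$ that preserve the subscheme
$(xy)z=1$ of $M^3$ form an affine group scheme of finite type, the autotopism
group. Let $H$ be its Frobenius kernel and $\h$ its Lie algebra. The group $S$
acts on both by conjugation, and superscripts will denote fixed points. Since
$M$ has height one and $t_i(1)=1$, the morphism $t_i$ takes values in $H$.
Define $a_i\in\h$ by $t_i(\eps a)=1+\eps a_i$, and put
$\m_i=\{a_i\mid a\in\m\}$. The formulas for the reflections give, for
$\{i,j,l\}=\{1,2,3\}$,
\[
 a_1+a_2+a_3=0,\qquad \rho a_i=a_{i+1},\qquad
 \sigma_ia_i=-a_i,\qquad \sigma_ia_j=-a_l.
\]

\begin{lemma}\label{Lm:Order}
The map $a\mapsto a_i$ is a bijection of $\m$ onto $(\sigma_i-1)\h$. Moreover,
$\h=\h^{\sigma_i}+\m_{i-1}$ and $|M|=p^{\dim\m}$. In particular, a closed
subloop of $M$ with tangent space $0$ or $\m$ equals $1$ or $M$, respectively.
\end{lemma}

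\begin{proof}
The map is injective because $t_i$ is. By (\ref{Eq:Basic}) we have
$(\sigma_i-1)\h\subseteq\m_i$, and $a_i=(\sigma_i-1)a_{i-1}$. This proves the
first two claims. The group $H$ is transitive on the first class of lines, and
the stabilizer of $\ell_1(1)$ is $H^{\sigma_1}$, again by (\ref{Eq:Basic}).
Hence $|M|=p^{\dim\h-\dim\h^{\sigma_1}}=p^{\dim\m}$. The same formula holds for
closed subloops, as they also have height one.
\end{proof}

\begin{lemma}\label{Lm:Identity}
Let $\mathcal X$ be the smallest space of operators on $\h$ that contains all
$A=\ad a_1$, $a\in\m$, and is closed under the corresponding maps
$X\mapsto AX+XA$. Then $(1-\sigma_2)Xm_3=0$ for all $X\in\mathcal X$ and
$m\in\m$.
\end{lemma}

\begin{proof}
Let $s=\sigma_1(x)$ with $x\in M(R)$. Write $m_2=(1-\sigma_2)v$, and put
$g=1+\eps v$. The product of the reflections
$g\sigma_2g^{-1}=(1+\eps m_2)\sigma_2$ and $s$ has order $3$, and so does
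$\sigma_2s$. Therefore $(1+\sigma_2s+s\sigma_2)m_2=0$, that is,
\[
 (1-\sigma_2)\,s\,m_2=m_2.
\]
Now take $a^{(1)},\dots,a^{(r)}\in\m$ and put $g_j=1+\eps_ja^{(j)}_1$. Each
$g_j$ is inverted by $\sigma_1$, and $g_r\sigma_1$ is the reflection in a line
of the first class. Hence so is its conjugate
\[
 s=g_1\cdots g_{r-1}\,g_r\,g_{r-1}\cdots g_1\,\sigma_1.
\]
The element $g_j$ acts on $\h\otimes R$ as $1+\eps_j\,\ad a^{(j)}_1$, and
$\sigma_1m_2=-m_3$. Comparing the coefficients of $\eps_1\cdots\eps_r$, we
obtain the claim for a spanning set of $\mathcal X$.
\end{proof}

For $X=\ad a_1$ the lemma says that $[a_1,b_3]=[a_3,b_1]$. We may therefore
define
\[
 D_l(a,b)=[a_i,b_j],\qquad \{i,j,l\}=\{1,2,3\}.
\]
This element is skew-symmetric in $a$, $b$, and $S$ permutes the three elements
$D_l(a,b)$ in the natural way. By Lemma \ref{Lm:Order}, there are unique
products $a*b$ and $(a,b,c)$ on $\m$ such that
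\begin{equation}\label{Eq:Products}
 D_i(a,b)-D_{i+1}(a,b)=(a*b)_{i+2},\qquad [D_i(a,b),c_i]=(a,b,c)_i.
\end{equation}
We call them the \emph{commutator} and the \emph{associator}, and $\m$ with
these products is the \emph{tangent algebra} of $M$. Write $\lambda_ac=a*c$ and
$\delta_{a,b}c=(a,b,c)$. An \emph{ideal} of $\m$ is a subspace invariant under
all these operators.

To justify the names, let $x=\eps a$, $y=\eta b$, and consider
\[
 t_2(x)t_3(y)t_2(x)^{-1}t_3(y)^{-1}=1+\eps\eta D_1(a,b).
\]
This autotopism maps $\ell_3(1)$ to $\ell_3(xy^{-1}x^{-1}y)$. On the first
class it acts as the inner mapping $\psi=R_xL_yR_x^{-1}L_y^{-1}$, so it
conjugates $t_1(z)$ to $t_1(\psi z)$. By (\ref{Eq:Basic}) and
(\ref{Eq:Products}),
\begin{equation}\label{Eq:Leading}
 xy^{-1}x^{-1}y=-\eps\eta\,(a*b),\qquad
 \psi(\zeta c)=\zeta\bigl(c+\eps\eta\,(a,b,c)\bigr).
\end{equation}
Thus homomorphisms preserve both products. For units of an alternative algebra
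they are $ab-ba$ and $(ab)c-a(bc)$.

\begin{lemma}\label{Lm:Simple}
If $\m\ne0$ has no ideals other than $0$ and $\m$, then $M$ is simple.
\end{lemma}

\begin{proof}
By (\ref{Eq:Leading}), the tangent space of a closed normal subloop is an
ideal. Apply Lemma \ref{Lm:Order}.
\end{proof}

Suppose for the moment that both products are alternating. The operators
$\lambda_a$ and $\delta_{a,b}$ describe the action of $a_3-a_2$ and $D_1(a,b)$
on $\m_1$. From (\ref{Eq:Products}) we get
\begin{align*}
 [a_i,b_i]&=-D_{i+1}(a,b)-D_{i+2}(a,b),\\
 [D_1(a,b),c_2]&=(a,b,c)_2+D_1(a*b,c),\\
 [D_1(a,b),c_3]&=(a,b,c)_3-D_1(a*b,c).
\end{align*}
Using these and $D_1(c,d)=[c_2,d_3]$, and putting
$\theta=\delta_{a,b}-\lambda_{a*b}$, we find
\begin{equation}\label{Eq:Brackets}
\begin{aligned}
 {}[\lambda_a,\lambda_b]&=\lambda_{a*b}-6\delta_{a,b},\\
 [\delta_{a,b},\lambda_c]&=\lambda_{(a,b,c)}-2\delta_{a*b,c},\\
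 [\delta_{a,b},\delta_{c,d}]&=\delta_{\theta c,d}+\delta_{c,\theta d}
    +\lambda_{(a*b,c,d)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lm:Engel}
Suppose that $\m\ne0$, that both products are alternating, and that all
$\lambda_a$ and $\delta_{a,b}$ are nilpotent. Then some nonzero element of $\m$
is annihilated by all these operators.
\end{lemma}

\begin{proof}
For a subalgebra $\n$ of $\m$, let $K(\n)$ be the span of all $\lambda_a$ and
$\delta_{a,b}$ with $a,b\in\n$. It is a Lie algebra by (\ref{Eq:Brackets}).
Choose $\n$ maximal such that $K(\n)$ consists of nilpotent operators. By
Engel's theorem it suffices to show that $\n=\m$.

Otherwise, Engel's theorem applied to $\m/\n$ gives $x\notin\n$ with
$K(\n)x\subseteq\n$. All products of elements of $\n'=\n+kx$ then lie in $\n$.
By (\ref{Eq:Brackets}), each $\delta_{x,a}$ with $a\in\n$ normalizes $K(\n)$,
and $K'=K(\n)+\delta_{x,\n}$ contains $[K(\n'),K(\n')]$. A nilpotent operator
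normalizing a Lie algebra of nilpotent operators spans with it another such
algebra. Hence every element of $K'$ is nilpotent, and then so is every element
of $K(\n')=K'+k\lambda_x$. This contradicts the choice of $\n$.
\end{proof}

Let $\g$ be the restricted subalgebra of $\h$ generated by $\m_1$, $\m_2$,
$\m_3$, and let $G$ be the corresponding subgroup of $H$.

\begin{proposition}\label{Pr:Ideals}
We have $t_i(M)\subseteq G$. Suppose that $M$ is simple and nonassociative, and
let $\jj$ be a nonzero $S$-invariant ideal of $\g$. Then $\jj$ generates $\g$
as a restricted Lie algebra, contains $[\g,\g]$, and has zero centralizer in
$\g$. The Lie algebra $\jj$ with its action of $S$ determines $M$ up to
isomorphism.
\end{proposition}

\begin{proof}
Lemma \ref{Lm:Order} gives $[\h,\m_i]\subseteq\m_i+[\m_{i-1},\m_i]$. Thus $\g$
is a restricted ideal of $\h$. The group $S$ acts trivially on $\h/\g$, hence
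on $H/G$, and so $t_i(M)\subseteq G$ by (\ref{Eq:Basic}). Consequently the
reflections $\sigma_i(x)$, $x\in M(R)$, are exactly the conjugates of
$\sigma_i$ under $G(R)$. By (\ref{Eq:Recover}), the restricted Lie algebra $\g$
with its action of $S$ determines $M$.

Let $M$ be simple and nonassociative, and let $I$ be an $S$-invariant closed
normal subgroup of $G$. For $x,y\in M(R)$, write $x\equiv y$ if $\sigma_i(x)$
and $\sigma_i(y)$ agree modulo $I(R)$. This does not depend on $i$. Since
$\sigma_3((xy)^{-1})=\sigma_1(x)\sigma_2(y)\sigma_1(x)$, the relation is
compatible with inversion and multiplication. Hence $N=t_1^{-1}(I)$ is a closed
normal subloop. If $N=M$ then $I=G$. If $N=1$ then $I$ fixes the lines
$\ell_i(1)$ by (\ref{Eq:Basic}). Being normal in $G$, it then fixes all lines,
and $I=1$.

So $\g$ has no proper nonzero $S$-invariant restricted ideal. It is not
abelian, for otherwise all $L_x$ would commute with all $R_y$. Its center is
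therefore zero. The restricted subalgebra generated by $\jj$ is an ideal, so it
equals $\g$. It follows that $[\g,\g]\subseteq\jj$ and that $\jj$ has zero
centralizer. Finally, $\g$ is recovered as the restricted subalgebra of
$\der{\jj}$ generated by $\ad\jj$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Classification in Odd Characteristic}

\noindent We keep the notation and let $p$ be odd. In characteristic $3$ the
first formula in (\ref{Eq:Brackets}) does not express the associator in terms
of commutators. The following lemma is the substitute that we need.

\begin{lemma}\label{Lm:Square}
Both products of $\m$ are alternating, and
\[
 2\delta_{a,b}^2=\lambda_{a*b}\,\delta_{a,b}=\delta_{a,b}\,\lambda_{a*b}.
\]
\end{lemma}

\begin{proof}
By (\ref{Eq:Products}) we have $[a_1,c_3]=D_2(a,c)$ and
\[
 [a_1,c_1]=(a*c)_1-2D_2(a,c),\qquad
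 [a_1,D_2(b,c)]=-(b,c,a)_1-D_2(a,b*c).
\]
Put $A=\ad a_1$ and $B=\ad b_1$. For an operator $X$ on $\h$, define the
operator $\varphi(X)$ on $\m$ by $(1-\sigma_2)Xm_3=-(\varphi(X)m)_2$. If $Xm_3$
is the sum of $c_1$ and of terms $D_2(\cdot,\cdot)$, then $\varphi(X)m=c$.
Lemma \ref{Lm:Identity} says that $\varphi$ vanishes on $\mathcal X$. As $p$ is
odd, $\mathcal X$ contains
\[
 A^2,\qquad AB^2+B^2A,\qquad A^2B^2+2AB^2A+B^2A^2.
\]
From $\varphi(A^2)=0$ we get $(a,m,a)=0$. Both products are skew-symmetric in
the first two arguments, so they are alternating.

Write $\alpha=\lambda_a$, $\beta=\lambda_b$, $\delta=\delta_{a,b}$. Then
\begin{align*}
 A^2m_3&=-D_2(a,\alpha m)=-A(\alpha m)_3,\\
 AB^2m_3&=(\delta\beta m)_1+D_2(a,\beta^2m),\\
 BAm_3&=(\delta m)_1-D_2(b,\alpha m),\\
 B^2Am_3&=(\beta\delta m)_1+D_2(b,\beta\alpha m-2\delta m).
\end{align*}
Thus $\varphi(AB^2+B^2A)=0$ gives $\delta\beta=-\beta\delta$, and by symmetry
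$\delta\alpha=-\alpha\delta$. Next,
\begin{gather*}
 \varphi(A^2B^2)=\alpha\delta\beta,\qquad
 \varphi(B^2A^2)=-\beta\delta\alpha,\\
 \varphi(AB^2A)=\alpha\beta\delta-\delta\beta\alpha+2\delta^2.
\end{gather*}
The third operator on our list therefore gives
$[\alpha,\beta]\delta+4\delta^2=0$. It remains to note that $\delta$ commutes
with $[\alpha,\beta]=\lambda_{a*b}-6\delta$.
\end{proof}

\begin{lemma}\label{Lm:Weights}
Let $M$ be simple and nonassociative. Then there is $0\ne a\in\m$ with
$a_1^{[p]}=a_1$. For $\mu\in\mathbb F_p^*$, let $\g_i^\mu$ be the subspace of
$\g$ on which $a_i$, $a_{i+1}$, $a_{i+2}$ act as $0$, $\mu$, $-\mu$, and let
$\g_0$ be the centralizer of these three elements. Then $\g$ is the direct sum
of $\g_0$ and the spaces $\g_i^\mu$, and $\sigma_i$ acts trivially on
$\g_i^\mu$. For $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{Eq:Rules}
 [\g_i^\mu,\g_j^\mu]\subseteq\g_l^{-\mu},\qquad
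 [\g_i^\mu,\g_j^\nu]=0\quad\mbox{if }\mu\ne\nu.
\end{equation}
\end{lemma}

\begin{proof}
For any $a\in\m$ the elements $a_i$ commute, since $D_l(a,a)=0$. Suppose that
every $\ad a_1$ is nilpotent on $\g$. Then so is $\ad(a_3-a_2)$. Thus all
$\lambda_a$ are nilpotent, and by Lemma \ref{Lm:Square} so are all
$\delta_{a,b}$. Take $c\ne0$ as in Lemma \ref{Lm:Engel}. By
(\ref{Eq:Products}), the three elements $D_i(c,m)$ coincide and centralize
$\m_1+\m_2+\m_3$. They vanish because $\g$ has zero center. But then $c_1$
centralizes $\m_2+\m_3$, which generates $\g$. This is a contradiction.

Hence some element of $\m_1$ is not $p$-nilpotent. Its $p$-powers span an
abelian restricted subalgebra, which lies in the $(-1)$-eigenspace $\m_1$ of
$\sigma_1$. As $k$ is algebraically closed, this subalgebra contains an element
$a_1\ne0$ with $a_1^{[p]}=a_1$.

The operators $\ad a_i$ are simultaneously diagonalizable on $\g$. Their
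weights are triples $(\mu_1,\mu_2,\mu_3)\in\mathbb F_p^3$ with sum zero. The
element $\rho$ permutes the coordinates cyclically, and $\sigma_1$ maps this
triple to $(-\mu_1,-\mu_3,-\mu_2)$. Thus $\sigma_i$ fixes a weight if and only
if $\mu_i=0$. Let $v\ne0$ be a weight vector and write $(1-\sigma_2)v=m_2$.
Then
\[
 (1+\rho+\rho^2)(1-\sigma_2)v=m_1+m_2+m_3=0.
\]
Suppose that no coordinate of the weight of $v$ vanishes. Then $m\ne0$, and the
term $v$ on the left can cancel only if $\rho$ fixes its weight. So $p=3$ and
the weight is $\pm(1,1,1)$. But then $(\ad a_1)^2m_3=m_3$, and Lemma
\ref{Lm:Identity} gives $0=(1-\sigma_2)m_3=-m_2$, a contradiction. This proves
the decomposition, and (\ref{Eq:Rules}) follows by adding weights. Finally, if
$v\in\g_2^\mu$ then $m_i\in\g_i^\mu$ for each $i$, so $m=0$ and $\sigma_2v=v$.
\end{proof}

We now identify these weight spaces. The argument is modeled on the classical
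derivation of Zorn's vector matrices from a Peirce decomposition
\cite{Albert}.

\begin{proposition}\label{Pr:Unique}
For odd $p$ there is, up to isomorphism, at most one simple nonassociative
Moufang loop scheme of height one.
\end{proposition}

\begin{proof}
Let $M$ be such a scheme, and choose $a$ as in Lemma \ref{Lm:Weights}.
Throughout, $\{i,j,l\}=\{1,2,3\}$.

\emph{Step 1: $[\g_1^\mu,\g_2^\mu]\ne0$ for some $\mu$.} Suppose not. The
subalgebra $\kk_i$ generated by all $\g_i^\mu$ is then an ideal of $\g$, and it
is nonzero since $a_1$ is not central. As $\sigma_i$ acts trivially on $\kk_i$,
so does every $t_i(x)$, by (\ref{Eq:Basic}) with $g=t_{i-1}(x)$. The group
commutator $[[t_2(x),t_3(y)],t_1(z)]$ therefore acts trivially on
$\kk_1+\kk_2+\kk_3$. By Proposition \ref{Pr:Ideals}, $G$ acts faithfully on
this ideal, so the commutator is $1$. Now $[t_2(x),t_3(y)]$ fixes $\ell_1(1)$,
and it commutes with all $t_1(z)$, so it fixes all lines $\ell_1(z)$. Hence
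$R_x$ commutes with $L_y$, and $M$ is associative, a contradiction.

Replacing $a$ by a multiple, we may take $\mu=1$. Put $V^i=\g_i^1$ and
$W^i=\g_i^{-1}$.

\emph{Step 2: the spaces $\g_i^\mu$ with $\mu\ne\pm1$ vanish, and}
\[
 W^l=[V^i,V^j],\qquad V^l=[W^i,W^j],\qquad [V^i,V^i]=[W^i,W^i]=0.
\]
Let $\overline W{}^l=[V^i,V^j]$ and $\overline V{}^l=[W^i,W^j]$. Put
\[
 P=\sum_i(\overline W{}^i+\overline V{}^i),\qquad
 \jj=P+\sum_i\bigl([\overline W{}^i,V^i]+[\overline V{}^i,W^i]\bigr).
\]
We claim that $\jj$ is an ideal. It is normalized by $\g_0$. By
(\ref{Eq:Rules}), $\overline W{}^i$ commutes with $\g_i^\mu$ for $\mu\ne1$ and
with $\g_j^\mu$ for $\mu\ne-1$, while
$[\overline W{}^i,W^j]\subseteq\overline V{}^l$. The corresponding statements
hold for $\overline V{}^i$. Hence $[P,\g]\subseteq\jj$. Now let
$f\in\overline W{}^i$, $u\in V^i$, and let $x$ have nonzero weight. In
\[
 [[f,u],x]=[[f,x],u]+[f,[u,x]]
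\]
the last term lies in $\jj$. If $x\notin V^i$ then $[f,x]\in P$, so the other
term does too. If $x\in V^i$, we reduce to this case by the Jacobi identity,
which gives
$[\overline W{}^i,V^i]\subseteq[\overline W{}^j,V^j]+[\overline W{}^l,V^l]$.
The same argument applies with $V$ and $W$ interchanged, and the claim is
proved.

The ideal $\jj$ is nonzero and $S$-invariant. It thus contains $[\g,\g]$, and
with it every $\g_i^\mu$. All assertions of Step 2 follow. Moreover, $\jj$ is
generated by the six spaces $V^i$, $W^i$.

\emph{Step 3: two identities.} Use $\rho$ to identify the spaces $V^i$ with one
space $V$, and the spaces $W^i$ with one space $W$. Write $x^i$ for the $i$th
copy of $x\in V\oplus W$. By Lemma \ref{Lm:Weights}, $S$ simply permutes the
copies. For $x$, $y$ both in $V$ or both in $W$, define $x\times y$ by
\[
 [x^i,y^{i+1}]=(x\times y)^{i+2}.
\]
Applying $\sigma_{i+2}$ shows that $x\times y=-y\times x$. Setting
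$V\times W=W\times V=0$ makes $V\oplus W$ an algebra with $V\times V=W$ and
$W\times W=V$.

For $u\in V$ and $f\in W$ let $Z_i=Z_i(u,f)=[u^i,f^i]$. The Jacobi identity
gives, for $v\in V$, $g\in W$ and $j\ne i$,
\begin{equation}\label{Eq:Z}
 [Z_i,v^j]=((u\times v)\times f)^j,\qquad
 [Z_i,g^j]=-((f\times g)\times u)^j.
\end{equation}
Thus $Z_1-Z_2$ annihilates $V^3$ and $W^3$. It is also negated by $\sigma_3$.
So there is an operator $\chi=\chi(u,f)$ preserving $V$ and $W$ such that
$Z_1-Z_2$ acts as $\chi$ on $V^1$ and $W^2$, and as $-\chi$ on $V^2$ and $W^1$.
Applying this derivation to $[x^3,y^1]=(x\times y)^2$, we get
$x\times\chi y=\chi(x\times y)$. Two such operators $\chi$, $\chi'$ commute,
since both of their products send $x\times y$ to $\chi x\times\chi'y$.

Let $U\ne0$ be an eigenspace of one of these operators. It is the sum of its
intersections with $V$ and $W$, it is an ideal of $V\oplus W$, and it is
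invariant under all $\chi(u,f)$. Hence every $Z_i(u,f)$ preserves $U^1$, $U^2$
and $U^3$. If $u$ or $f$ lies in $U$, then (\ref{Eq:Z}) shows that $Z_i(u,f)$
maps $V^j+W^j$ into $U^j$ for $j\ne i$. By Step 2 it then also maps $V^i+W^i$
into $U^i$. Therefore
\[
 \sum_i\bigl(U^i+[U^i,V^i+W^i]\bigr)
\]
is normalized by the generators of $\jj$. By Proposition \ref{Pr:Ideals} it is
an ideal of $\g$, and $U=V\oplus W$. So $\chi(u,f)$ is a scalar, which we
denote by $\pair{u}{f}$.

It follows that $[Z_1(u,f),v^1]=((u\times v)\times f+\pair{u}{f}v)^1$. The left
side is symmetric in $u$ and $v$, because $[u^1,v^1]=0$. The same reasoning
applies to $[Z_1(u,f),g^1]$, and we obtain
\begin{equation}\label{Eq:Cross}
\begin{aligned}
 2(u\times v)\times f&=\pair{v}{f}u-\pair{u}{f}v,\\
 2(f\times g)\times u&=\pair{u}{g}f-\pair{u}{f}g.
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.} The pairing is nonzero, since
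$(V\times V)\times W=V\ne0$. If $\pair{u}{W}=0$, the second identity gives
$V\times u=0$, and then the first gives $u=0$. The same holds for $W$, so the
pairing is nondegenerate. Expanding $((u\times v)\times f)\times w$ by each of
the two identities, we find
\[
 \pair{w}{u\times v}f=\pair{u}{f}\,v\times w+\pair{v}{f}\,w\times u
   +\pair{w}{f}\,u\times v.
\]
Hence $\pair{w}{u\times v}$ is an alternating trilinear form on $V$. It is
nonzero, so $\dim V\ge3$, and the same formula shows that $W$ is spanned by
three vectors. Thus $\dim V=\dim W=3$.

Choose a basis of $V$ on which this form takes the value $1$, and the dual
basis of $W$. The products $V\times V$ are now determined, and so are the
products $W\times W$, by (\ref{Eq:Cross}). Also determined is the action of
every $Z_i(u,f)$ on $P$. These elements span $\jj\cap\g_0$, which acts
faithfully on $P$ because $\jj$ has zero center. Thus the Lie algebra $\jj$ and
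the action of $S$ on it do not depend on $M$. Proposition \ref{Pr:Ideals}
finishes the proof.
\end{proof}

\begin{theorem}\label{Th:Odd}
Let $k$ be an algebraically closed field of odd characteristic $p$. The simple
nonassociative Moufang loop schemes over $k$ are the finite Paige loops, viewed
as constant schemes, and one further scheme. The latter has order $p^7$ and is
the Frobenius kernel of the loop scheme of octonions of norm one.
\end{theorem}

\begin{proof}
The tangent algebra of this Frobenius kernel consists of the octonions of trace
zero, and its associator is nonzero. Let $N$ be the norm and $N(\cdot,\cdot)$
its polar form. Then $\lambda_a^2c=2N(a,c)a-4N(a)c$. An ideal containing
$c\ne0$ thus contains every $a$ with $N(a,c)\ne0$, and these elements span the
algebra. By Lemmas \ref{Lm:Order} and \ref{Lm:Simple}, the Frobenius kernel is
simple of order $p^7$. Finite Paige loops are simple by \cite{Paige}.

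Let $M$ be any simple nonassociative Moufang loop scheme. Its Frobenius kernel
is $M$ or $1$. In the first case Proposition \ref{Pr:Unique} applies. In the
second case the tangent space of $M$ at $1$ is zero, and by translation so is
the tangent space at every $k$-point. Then $M$ is the constant scheme of a
finite nonassociative simple Moufang loop, which is a Paige loop by
\cite{Liebeck}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The New Loops}

\noindent From now on $p=2$. We construct a net from conjugacy classes of
involutions, as in \cite{HallNagy}. A related passage from Lie algebras with
triality to Moufang--Hopf algebras appears in \cite{BMP}.

\begin{lemma}\label{Lm:Integrate}
Let $S\cong S_3$, with involutions $\sigma_1$, $\sigma_2$, $\sigma_3$, act on a
finite-dimensional restricted Lie algebra $\lie$ so that
$\lie=\lie^{\sigma_1}+\lie^{\sigma_2}$. Then there are a Moufang loop scheme
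$M$ of height one and an $S$-equivariant homomorphism $\lie\to\h$ mapping
$(1+\sigma_i)\lie$ bijectively onto $\m_i$.
\end{lemma}

\begin{proof}
Let $L$ be the group scheme of height one with Lie algebra $\lie$, and let
$O_i$ be the orbit of $\sigma_i$ in $L\rtimes S$ under conjugation by $L$. The
orbit of $\sigma_1$ under $L^{\sigma_2}$ is a closed subscheme of $O_1$. It has
the same order as $O_1$, since
\[
 \dim\lie^{\sigma_2}-\dim(\lie^{\sigma_1}\cap\lie^{\sigma_2})
 =\dim\lie-\dim\lie^{\sigma_1}.
\]
So the two orbits coincide. Hence every pair in $O_1(R)\times O_2(R)$ becomes
conjugate to $(\sigma_1,\sigma_2)$ under $L(R')$, for a faithfully flat
extension $R'$ of $R$. The analogous statement holds for any two of the three
classes. Equations and membership in closed subschemes can be tested over $R'$.
Therefore two elements of different classes $O_i(R)$ generate a group
isomorphic to $S_3$, with one involution in each class.

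Take these triples of involutions as points, and the elements of the $O_i(R)$
as lines. We obtain a $3$-net in which conjugation by a line is the Bol
reflection in that line. By Bol's theorem and (\ref{Eq:Recover}), $M=O_1$ is a
Moufang loop scheme with neutral element $\sigma_1$. It has height one, as it
is closed in $L\sigma_1$.

The group $L$ acts on the net by autotopisms, which gives the homomorphism
$\lie\to\h$. The tangent space of $\sigma_iO_i\subseteq L$ at $1$ is mapped
bijectively onto $\m_i$. It contains $(1+\sigma_i)\lie$, and the two spaces
have the same dimension by Lemma \ref{Lm:Order}.
\end{proof}

A \emph{Filippov algebra}, or \emph{$3$-Lie algebra} \cite{FilLie}, is a vector
space $F$ with an alternating trilinear product $(a,b,c)$ such that every
operator $\delta_{a,b}:c\mapsto(a,b,c)$ is a derivation. It is \emph{simple} if
the product is nonzero and no proper nonzero subspace is invariant under all
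$\delta_{a,b}$. Our Filippov algebras are finite-dimensional. The Lie algebra
in the next proof is a characteristic $2$ analogue of the Lie superalgebras
attached to null orthogonal triple systems; see \cite{Elduque}.

\begin{proposition}\label{Pr:Filippov}
For every Filippov algebra $F$ there is a Moufang loop scheme $M(F)$ of height
one whose tangent algebra is $F$, with zero commutator and with the product of
$F$ as associator. Moreover, $\aut{M(F)}\cong\aut{F}$.
\end{proposition}

\begin{proof}
Let $E=\{0,e_1,e_2,e_3\}$ be a plane over $\mathbb F_2$, and let $S=GL(E)$,
with $\sigma_i$ fixing $e_i$. On
\[
 \lie(F)=\der{F}\oplus(E\otimes_{\mathbb F_2}F)
\]
extend the bracket of $\der{F}$ to an alternating product by
\[
 [d,e_i\otimes a]=e_i\otimes da,\quad
 [e_i\otimes a,e_i\otimes b]=0,\quad
 [e_i\otimes a,e_j\otimes b]=\delta_{a,b}\quad(i\ne j).
\]
The Jacobi identity is immediate when one argument is a derivation. By
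linearity and symmetry, the only other case to check is $e_1\otimes a$,
$e_1\otimes b$, $e_2\otimes c$, where it reads $(b,c,a)+(c,a,b)=0$.

The quadratic map
\[
 (d+e_1\otimes a+e_2\otimes b)^{[2]}
   =d^2+\delta_{a,b}+e_1\otimes da+e_2\otimes db
\]
has the bracket as its polar form, sends $d$ to $d^2$, and vanishes on all
$e_i\otimes a$. These properties determine it, so it commutes with $S$. Since
$(a,b,a)=0$, we have $(\ad(e_i\otimes a))^2=0$. The equality
$\ad v^{[2]}=(\ad v)^2$ thus holds on a spanning set, and hence everywhere. So
$\lie(F)$ is a restricted Lie algebra with an action of $S$.

We have $\lie(F)^{\sigma_i}=\der{F}\oplus(e_i\otimes F)$ and
$(1+\sigma_i)\lie(F)=e_i\otimes F$. Let $M(F)$ be the loop scheme given by
Lemma \ref{Lm:Integrate}. Its elements $a_i$ and $D_i(a,b)$ are the images of
$e_i\otimes a$ and $\delta_{a,b}$. By (\ref{Eq:Products}), its tangent algebra
is as stated.

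The construction is natural, so every automorphism of $F$ is the differential
of an automorphism of $M(F)$. If an automorphism of $M(F)$ has trivial
differential, its fixed subloop has tangent space $F$. The automorphism is then
trivial by Lemma \ref{Lm:Order}.
\end{proof}

\begin{theorem}\label{Th:Two}
Let $k$ be an algebraically closed field of characteristic $2$. The map
$F\mapsto M(F)$ induces a bijection between the isomorphism classes of simple
Filippov algebras and those of simple nonassociative Moufang loop schemes of
height one whose tangent algebra has zero commutator. For simple $F$, the
scheme $M(F)$ has order $2^{\dim F}$ and automorphism group $\aut{F}$, and
every homomorphism from $M(F)$ to the units of an alternative $k$-algebra is
trivial.
\end{theorem}

\begin{proof}
If $F$ is simple, then $M(F)$ is simple by Lemma \ref{Lm:Simple}. It is
nonassociative and determines $F$, since $F$ is its tangent algebra. Its order
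and automorphism group are given by Lemma \ref{Lm:Order} and Proposition
\ref{Pr:Filippov}.

Conversely, let $M$ be simple, nonassociative and of height one, with
$\m*\m=0$. The group $S$ acts trivially on $\g/(\m_1+\m_2)$, and the projection
$1+\rho+\rho^2$ onto $\g^\rho$ annihilates each $\m_i$. Hence
$\g=\g^\rho\oplus(\m_1+\m_2)$ and $\g^\rho=\g^S$. Also
$\m_1\cap\m_2\subseteq\g^S$, so
\[
 \g=\g^S\oplus\m_1\oplus\m_2.
\]
The three elements $D_i(a,b)$ coincide and lie in $\g^S$. In particular
$[\m_i,\m_i]=0$. The restricted subalgebra $\g^S$ acts on $\m$ by derivations,
through $[d,a_i]=(da)_i$. This action is faithful, as $\g$ has zero center.

The element $a_1^{[2]}$ is fixed by $\sigma_1$, so $a_1^{[2]}=d+c_1$ with
$d\in\g^S$ and $c\in\m$. Its bracket with $b_2$ is
\[
 (a,b,a)_1=[a_1,[a_1,b_2]]=(db)_2+D_3(c,b).
\]
The three outer terms lie in different direct summands, so they vanish. Thus
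$(a,b,a)=0$, and $a_1^{[2]}$ centralizes $\m_2$ as well as $\m_1$. Hence
$a_i^{[2]}=0$ for all $i$. Squaring $a_3=a_1+a_2$ gives $D_3(a,a)=0$, so
$(a,a,b)=0$. We have shown that $\m$ is a Filippov algebra and that $\g$ is an
$S$-invariant restricted subalgebra of $\lie(\m)$. Therefore $M$ is a closed
subloop of $M(\m)$, and the two are equal because their orders agree.

Let $\n\ne0$ be an ideal of $\m$. The span of $\n_1+\n_2$ and $D_1(\n,\m)$ is
normalized by every $a_i$, so it is an $S$-invariant ideal of $\g$. In
particular $\g^S$ preserves $\n$, and this ideal lies in the restricted
subalgebra $\g^S+\n_1+\n_2$. Proposition \ref{Pr:Ideals} gives $\n=\m$. The
product of $\m$ is nonzero, as $\g$ is not abelian. Thus $\m$ is simple.

Finally, let $F$ be simple, and let $C$ be an alternative algebra with a
natural family of homomorphisms $M(F)(R)\to(C\otimes R)^\times$. The
differential $\phi:F\to C$ preserves commutators and associators. Every
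alternative algebra satisfies $(a,b,(a,b,c))=(ab-ba)(a,b,c)$; see
\cite{BruckKleinfeld}. Hence $\ker\phi$ contains all $\delta_{a,b}^2c$. These
elements are not all zero, by Lemma \ref{Lm:Engel} and the simplicity of $F$.
So $\ker\phi$ is a nonzero ideal, and $\phi=0$. The kernel of the homomorphism
is then all of $M(F)$, by Lemma \ref{Lm:Order}.
\end{proof}

It remains to exhibit simple Filippov algebras. The second product below
resembles the $W$-type brackets of Dzhumadil'daev \cite{Dzh}.

\begin{proposition}\label{Pr:Examples}
The following are simple Filippov algebras over $k$.
\begin{enumerate}
\item[\rm(i)] A space of dimension $2n\ge4$ with a nondegenerate alternating
form $\omega$, and
\[
 (a,b,c)=\omega(a,b)c+\omega(b,c)a+\omega(c,a)b.
\]
Its automorphism group is $Sp_{2n}(k)$.
\item[\rm(ii)] The space $k[z_1,\dots,z_{2n}]/(z_1^2,\dots,z_{2n}^2)$, $n\ge2$,
with
\[
 (f,g,h)=f\{g,h\}+g\{h,f\}+h\{f,g\},
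\]
where
$\{f,g\}=\sum_i(\partial_{2i-1}f\,\partial_{2i}g+\partial_{2i}f\,\partial_{2i-1}g)$.
\end{enumerate}
No two of these algebras are isomorphic.
\end{proposition}

\begin{proof}
Both products are alternating. In (i), $\delta_{a,b}$ is the sum of a scalar
and of the map $c\mapsto\omega(b,c)a+\omega(a,c)b$, which lies in the
symplectic Lie algebra. Both summands are derivations, the scalar because
$3=1$. Suppose that an ideal contains $a\ne0$, and choose $b$ with
$\omega(a,b)=1$. For $c\in a^\perp$ we have $(a,b,c)=c+\omega(b,c)a$, so the
ideal contains $a^\perp$. It then also contains $c^\perp$ for some
$c\in a^\perp\setminus ka$, and hence the whole space. The form $\omega$ is
determined by the product, since $(a,b,c)\equiv\omega(a,b)c$ modulo $ka+kb$.
This gives the automorphism group.

In (ii), $\delta_{f,g}$ is the sum of the Poisson derivation $\{fg,\cdot\}$ and
of multiplication by $\{f,g\}$. Multiplication by any element $u$ is a
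derivation of the ternary product: in $(uf,g,h)+(f,ug,h)+(f,g,uh)$ the terms
involving derivatives of $u$ cancel in pairs. The operators $\delta_{1,z_i}$
are the partial derivatives, so a nonzero ideal contains $1$. It then contains
every $(1,z_i,h)$, and thus every monomial except possibly
$z=z_1\cdots z_{2n}$. It contains $z=(z_1,z_2,z)$ too.

Within each family the dimensions differ. In (i) the product of three elements
always lies in their span, whereas $(1,z_1,z_2z_3)=z_3$ in (ii).
\end{proof}

The loops of the first family can be built directly, by a construction that
involves no schemes.

\begin{proposition}\label{Pr:Formula}
Let $R$ be a commutative ring with $2=0$, and let $X$ be an $R$-module with a
quadratic form $q$ such that $q(x)^2=0$ for all $x\in X$. Let $\omega$ be the
polar form of $q$. Then {\rm(\ref{Eq:Formula})} makes $X$ a Moufang loop. The
loop scheme described in the Introduction is $M(F)$, with $F$ as in Proposition
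{\rm\ref{Pr:Examples}(i)}.
\end{proposition}

\begin{proof}
The elements of square zero form an ideal $J$ of $R$, which contains all values
of $q$ and $\omega$. Extend $q$, and with it $\omega$, to
$(E\otimes R)\oplus X$ by $q(re_1+se_2+x)=r^2+rs+s^2+q(x)$. A line of class $i$
will be a vector $v$ with $q(v)=1$ whose component in $E\otimes R$ is congruent
to $e_i$ modulo $J$, taken up to factors from the group $1+J$. Every such line
has a unique representative of the form
\[
 \ell_i(x)=e_i+q(x)e_{i+1}+x,\qquad x\in X.
\]
If $v$ and $w$ are in different classes, then $\kappa=\omega(v,w)$ lies in
$1+J$, so $\kappa^2=1$. The vector $v+\kappa w=\kappa(w+\kappa v)$ then
represents a line of the third class, and any two of these three lines give the
remaining one by the same rule. These triples are the points of a $3$-net. The
map $u\mapsto u+\omega(u,v)v$ preserves $q$ and induces the Bol reflection with
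axis $v$. So the net comes from a Moufang loop. With origin $(e_1,e_2,e_3)$,
the group $S$ permutes the $e_i$ and fixes $X$, so our labels agree with
(\ref{Eq:Recover}).

For $v=\ell_1(x)$ and $w=\ell_2(y)$ we have
$\kappa=1+q(y)+q(x)q(y)+\omega(x,y)$, and
\[
 \sigma_3(v+\kappa w)=(1+\kappa q(y))e_3+(1+q(x)+\kappa)e_1+x+\kappa y.
\]
By (\ref{Eq:Recover}), the product of $x$ and $y$ is
$(1+\kappa q(y))(x+\kappa y)$. This expands to (\ref{Eq:Formula}).

For the scheme in the Introduction, put $x=\eps a$, $y=\eta b$, $z=\zeta c$.
Then $x\circ y=y\circ x=x+y$ and $(x\circ y)\circ z=x+y+z$, while
\[
 x\circ(y\circ z)=x+y+z+\omega(x,y)z+\omega(y,z)x+\omega(z,x)y.
\]
So its tangent algebra has zero commutator and the associator of Proposition
\ref{Pr:Examples}(i). Apply Lemma \ref{Lm:Simple} and Theorem \ref{Th:Two}.
\end{proof}

Nagy and Vojt\v{e}chovsk\'y \cite{NV} asked which groups occur as automorphism
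groups of loops, and obtained groups of type $G_2$ from Paige loops. By Theorem
\ref{Th:Two}, in characteristic $2$ every group $Sp_{2n}(k)$ with $n\ge2$ is
the automorphism group of a simple nonassociative Moufang loop scheme.

Two questions remain. \emph{What are the simple Moufang loop schemes in
characteristic $2$ whose tangent algebra has nonzero commutator}? And \emph{is
there an abstract nonassociative simple Moufang loop that embeds in no Paige
loop}? Theorem \ref{Th:Two} shows that a negative answer to the second question
cannot come from an argument that is equally valid for loop schemes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
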